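\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tu}{\tilde u}

\begin{document}

\title[Lagrangian Laminations and Coisotropic Intersections]
{Lagrangian Laminations and Coisotropic Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

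\begin{abstract}
We extend the intersection theorems of Gromov and Chekanov from closed
Lagrangian submanifolds to compact Lagrangian laminations, whose leaves
may be non-compact and dense. Such a lamination has positive
displacement energy, and an exact one is not displaceable.

As a consequence, a closed coisotropic submanifold has positive
displacement energy and is rigid for Hofer's metric whenever its
characteristic foliation preserves a polarization or a real-analytic
symplectic connection. In a Liouville manifold, such a submanifold has
non-zero Liouville class if it is displaceable. No stability,
regularity, rationality or asphericity is assumed for these results.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Coisotropic intersections}
Let $M$ be a closed coisotropic submanifold of a symplectic manifold
$(W^{2n},\omega)$, with characteristic foliation $\FF$. In \cite{Gi},
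Ginzburg conjectured that the displacement energy of $M$ is positive.
For exact $\omega=d\lambda$ he asked whether the Liouville class
$[\lambda|_\FF]\in H^1_{dR}(\FF)$ is non-zero when $M$ is displaceable.
Usher \cite{Us14} conjectured that $M$ is \emph{Chekanov--Hofer rigid}:
for every Hamiltonian image $M'\neq M$ of $M$, the Hofer norms of the
Hamiltonian diffeomorphisms taking $M$ to $M'$ are bounded away from
zero. For Lagrangian $M$ all three statements are theorems of Gromov
\cite{Gr} and Chekanov \cite{Ch98,Ch00}.

In intermediate codimension there are two main groups of results. The
first, begun by Bolle \cite{Bo} and continued in \cite{Gi,Ke,Us11},
assumes that $M$ is stable. This forces the leaves of $\FF$ to be flat.
The second \cite{Zi,SZ,Us14} assumes that $\FF$ is a fibration, or that
$M$ contains enough closed Lagrangian submanifolds, and reduces the
problem to the Lagrangian case.

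The second approach starts from an observation made in \cite{Gi}: the
graph of $\FF$ is an immersed Lagrangian submanifold of $W\times W$
with the form $\omega\oplus-\omega$. In general this graph is not
compact and accumulates on itself. It then has no Weinstein
neighborhood, and the usual theory does not apply. We show that
accumulation as such does no harm, and we deduce all three statements
for two classes of coisotropic submanifolds (Theorem~\ref{thm:main}).
These are the ones that carry, transversally to $\FF$, either a
polarization or a real-analytic symplectic connection. These are the
auxiliary structures of geometric quantization and of deformation
quantization, respectively.

The hypotheses remain restrictive, and we do not settle the conjectures
for arbitrary coisotropic submanifolds.

\subsection{Lagrangian laminations}
The main tool is an intersection theorem for complete Lagrangian
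immersions with bounded geometry and relatively compact image
(Theorem~\ref{thm:lagr}). It applies to every leaf of a compact
Lagrangian lamination. In particular, $\R^{2n}$ contains no exact
Lagrangian lamination. It also follows that a conformally symplectic,
volume contracting diffeomorphism of $\R^{2n}$ has no hyperbolic
attractor with $n$-dimensional unstable manifolds.

The moduli spaces we use are those of Gromov \cite{Gr}, with Oh's energy
estimate \cite{Oh97}. As is usual for immersions (see, e.g., \cite{Ak}),
the boundary of a curve is required to lift to the source of the
immersion. The use of an auxiliary Lagrangian to prove rigidity at a
point goes back to Usher \cite{Us14}; see also \cite{Oh18}. For
uniform estimates on families of embedded Lagrangians with Riemannian
bounds, see \cite{Cha}.

The additional point here is that no separation between different
sheets of the immersion is needed. A bubble may have an end squeezed
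between two asymptotic sheets, so that it does not close up to a disc.
Its area is nevertheless bounded from below, because near a point of
almost maximal gradient its boundary sees only one sheet.

\subsection{Organization of the paper}
The definitions and results are in Section~\ref{sec:results}.
Section~\ref{sec:curves} contains the estimates for holomorphic curves,
and Theorem~\ref{thm:lagr} is proved in Section~\ref{sec:persist}. In
Section~\ref{sec:cois} we associate Lagrangian immersions to
coisotropic submanifolds and prove Theorem~\ref{thm:main}.

\section{Displacement of coisotropic submanifolds and laminations}
\label{sec:results}

Throughout, $W$ is connected and either closed or geometrically bounded
\cite{Si}. Hamiltonians $H\colon[0,1]\times W\to\R$ are compactly
supported, $\varphi_H$ is the time-one map, and
$$
\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .
$$
The displacement energy $e(X)$ of a compact set $X$ is the infimum of
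$\|H\|$ over all $H$ with $\varphi_H(X)\cap X=\emptyset$.

\subsection{Polarizations and transverse connections}
Let $M\subset W$ be a closed coisotropic submanifold. Cover $M$ by
finitely many foliated charts $U_i$ for $\FF$, and let
$\pi_i\colon U_i\to N_i$ be the projections to the local leaf spaces.
The manifolds $N_i$ are symplectic.

\begin{Definition}
\label{def:pol}
The submanifold $M$ is \emph{polarized} if it has a smooth foliation
$\EE$ with the following properties.
\begin{itemize}
\item The leaves of $\EE$ are coisotropic in $W$. Their characteristic
foliations then fit into a foliation $\KK$ of $M$, with
$T\FF\subset T\KK\subset T\EE$.
\item The bundle $T\EE/T\KK$ has a smooth Euclidean metric invariant
under the holonomy of $\KK$ within the leaves of $\EE$.
\end{itemize}
\end{Definition}

When $\KK=\EE$, this is a holonomy invariant Lagrangian foliation of the
manifolds $N_i$, i.e., a real polarization. An invariant K\"ahler
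polarization gives the other extreme, $T\EE=TM$ and $\KK=\FF$. The
definition also covers the mixed cases.

\begin{Definition}
\label{def:conn}
A \emph{transverse connection} on $M$ is a collection of torsion free
symplectic connections on the manifolds $N_i$ that is preserved by the
transition maps. It is \emph{real-analytic} if each of these connections
is analytic for some analytic structure on $N_i$.
\end{Definition}

The obstruction to the existence of a smooth transverse connection is
the Atiyah--Molino class of $\FF$; see \cite{Bor} for its role in
deformation quantization. Both definitions involve only $(M,\omega|_M)$.

\begin{Example}
\label{ex:cois}
~
\begin{enumerate}
\item[(i)] Closed Lagrangian submanifolds belong to both classes, and
both classes are closed under products.
\item[(ii)] Let $\Gamma\subset PSL_2(\R)$ be a surface group. Then
$M=\Gamma\backslash PSL_2(\R)$ is a hypersurface in a twisted cotangent
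bundle, with the horocycle flow as characteristic flow. It is not
stable; see \cite{CFP}. The weak stable foliation of the geodesic flow
is a real polarization of $M$. The local leaf spaces are modeled on
$(\R^2\smallsetminus0)/\pm1$ with linear transition maps, so $M$ also has
a flat transverse connection.
\item[(iii)] Let $B$ be a closed manifold and let $\pi_1(B)$ act on the
symplectic torus $T^{2m}$ by affine symplectomorphisms. The
presymplectic manifold $\tilde B\times_{\pi_1(B)}T^{2m}$ has a flat
transverse connection. If one of its leaves has exponential growth, it
is not stable, since the leaves of a stable submanifold are flat
\cite{Gi}.
\end{enumerate}
\end{Example}

\begin{Theorem}
\label{thm:main}
Let $M\subset W$ be a closed coisotropic submanifold. Assume that one of
the following holds:
\begin{enumerate}
\item[(a)] $M$ is polarized;
\item[(b)] $M$ has a real-analytic transverse connection;
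\item[(c)] $\dim M=n+1$ and $M$ has a smooth transverse connection.
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] $e(M)>0$.
\item[(ii)] For every open set $B\subset W$ meeting $M$ there is
$\eps>0$ such that $\varphi_H(M)\cap B\neq\emptyset$ whenever
$\|H\|<\eps$. In particular, $M$ is Chekanov--Hofer rigid.
\item[(iii)] If $\omega=d\lambda$, the Liouville vector field of
$\lambda$ is complete and $M$ is displaceable, then
$[\lambda|_\FF]\neq0$.
\end{enumerate}
\end{Theorem}

\subsection{Lagrangian laminations}
Denote by $D^n$ the closed unit ball in $\R^n$.

\begin{Definition}
\label{def:unif}
A Lagrangian immersion $\iota\colon L\to W$ of a manifold without
boundary is \emph{uniform} if there is a $C^\infty$-compact set $\DD$ of
Lagrangian embeddings $D^n\to W$ with the following property. For every
$y\in L$ there is an embedding $\chi\colon D^n\to L$ such that
$\chi(0)=y$ and $\iota\circ\chi\in\DD$.
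\end{Definition}

The manifold $L$ need not be compact, and its sheets may intersect and
accumulate in any way. The closure $X$ of $\iota(L)$ is compact.

By a \emph{Lagrangian lamination} we mean a compact subset of $W$
laminated by smooth Lagrangian leaves whose plaques vary continuously in
the $C^\infty$-topology. Every leaf of such a lamination is uniform.

\begin{Theorem}
\label{thm:lagr}
Let $\iota\colon L\to W$ be a uniform Lagrangian immersion and let
$X=\overline{\iota(L)}$.
\begin{enumerate}
\item[(i)] There is a constant $\hbar>0$, depending only on $W$ and
$\DD$, such that $e(X)\geq\hbar$.
\item[(ii)] For every open set $B$ meeting $X$ there is $\eps>0$ such
that $\varphi_H(X)\cap B\neq\emptyset$ whenever $\|H\|<\eps$.
\item[(iii)] Assume that $\omega|_{\pi_2(W)}=0$ and that $\varphi_H$
displaces $X$. Then there are discs $w_j\colon D^2\to W$ whose areas
converge to a number in $[\hbar,\|H\|]$ and whose boundaries consist of
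two arcs: the image under $\iota$ of a path in $L$, and an arc whose
length tends to zero.
\end{enumerate}
\end{Theorem}

Assume that $\omega=d\lambda$. We call a Lagrangian lamination $X$
\emph{exact} if there is a continuous function $f\colon X\to\R$, smooth
along the leaves, such that $\lambda=df$ on every leaf. The continuity
of $f$ across the leaves is part of the condition.

\begin{Corollary}
\label{cor:exact}
An exact Lagrangian lamination is not displaceable. In particular, there
is none in $\R^{2n}$.
\end{Corollary}

\begin{proof}
Suppose that $X$ is displaceable and apply Theorem~\ref{thm:lagr}(iii)
to a leaf. Let $x_j$ and $x_j'$ be the end-points of the long arc of
$w_j$; the distance between them tends to zero. By Stokes' formula, the
area of $w_j$ is $f(x'_j)-f(x_j)+o(1)$. This tends to zero since $f$ is
uniformly continuous, a contradiction.
\end{proof}

\begin{Example}
Let $M$ be a closed coisotropic submanifold of dimension $n+1$ with
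$[\lambda|_\FF]=0$, so that $\lambda_0=\lambda|_M-df$ vanishes on $T\FF$
for some $f$. The form $\lambda_0$ is basic and the local leaf spaces
are surfaces. If $\lambda_0$ has no zeros, then $\ker\lambda_0$ is an
exact Lagrangian foliation of $M$, and hence $M$ is not displaceable.
\end{Example}

\begin{Corollary}
\label{cor:attr}
Let $\psi$ be a diffeomorphism of $W$ with $\psi^*\omega=c\,\omega$,
where $0<c<1$. Let $X$ be a non-empty compact hyperbolic set of $\psi$
whose unstable manifolds are $n$-dimensional and contained in $X$. Then
$X$ is not displaceable. In particular, no such set exists when
$W=\R^{2n}$.
\end{Corollary}

\begin{proof}
For vectors $v,w$ tangent to an unstable manifold,
$\omega(v,w)=c^k\omega(d\psi^{-k}v,d\psi^{-k}w)\to0$ as $k\to\infty$.
Thus the unstable manifolds are Lagrangian. Local unstable manifolds
vary continuously in the $C^\infty$-topology \cite{HPS}, so $e(X)>0$ by
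Theorem~\ref{thm:lagr}(i). If $\varphi_H$ displaces $X$, then so does
$\psi\varphi_H\psi^{-1}$, which is generated by $cH\circ\psi^{-1}$.
Hence $e(X)\leq c\,e(X)$, and $e(X)=\infty$.
\end{proof}

\section{Holomorphic curves with boundary on a leaf}
\label{sec:curves}

\subsection{Conventions}
Fix an $\omega$-tame almost complex structure $J$ and a complete metric
as in the definition of a geometrically bounded manifold. Lengths are
measured in this metric, and area means symplectic area. Changing $J$ on
a compact set, we may assume that it is compatible with $\omega$ near
the discs of $\DD$.

We use the monotonicity lemma \cite{Si} in the following form. There is
$a_0>0$ such that a non-constant, compact, connected $J$-holomorphic
curve has area at least $a_0$, provided that its (possibly empty)
boundary misses the ball of radius $1/2$ about some point of the curve.
Consequently, curves of bounded area with non-empty boundary in a fixed
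compact set stay in a larger fixed compact set.

Let $\iota\colon L\to W$ be uniform, and give $L$ the induced metric.
Since $\DD$ is compact, there is $\rho>0$ such that, for every chart
$\chi$ as in Definition~\ref{def:unif},
\begin{equation}
\label{eq:rho}
\text{paths in $L$ of length at most $\rho$ starting at $\chi(0)$ stay
in $\chi(\tfrac12D^n)$.}
\end{equation}
In particular $L$ is complete, so closed balls in $L$ are compact.

A map $u\colon\Sigma\to W$ has \emph{lifted boundary} if it comes with a
continuous map $\tu\colon\p\Sigma\to L$ such that
$\iota\circ\tu=u|_{\p\Sigma}$.

\subsection{Bounded gradients}

\begin{Lemma}
\label{lem:conv}
Let $\Omega$ be an open subset of the closed upper half-plane. Let
$u_j\colon\Omega\to W$ be maps with lifted boundary such that
$$
\p_su_j+J(u_j)\p_tu_j=Y_j(s,t,u_j),
$$
where the vector fields $Y_j$ converge in $C^\infty_{loc}$. If the
images of the $u_j$ lie in a compact set and $|du_j|\leq K$, then a
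subsequence converges in $C^\infty_{loc}(\Omega)$.
\end{Lemma}

\begin{proof}
At interior points this is standard. Let $z$ be a boundary point. By
\eqref{eq:rho}, on a half-disc about $z$ of radius at most $\rho/K$ the
boundary values of $u_j$ lie in $D_j(\frac12D^n)$, where $D_j\in\DD$ and
$D_j(0)=u_j(z)$. Pass to a subsequence with $D_j\to D$. There are
diffeomorphisms $\psi_j$ of $W$, converging to the identity in
$C^\infty$, such that $\psi_j\circ D_j=D$ on $\frac34D^n$. The maps
$\psi_j\circ u_j$ have boundary on one fixed Lagrangian disc. They solve
a convergent sequence of Cauchy--Riemann equations and have bounded
gradients. The usual elliptic estimates \cite[Appendix~B.4]{MS} give a
convergent subsequence on a smaller half-disc, and a diagonal argument
completes the proof.
\end{proof}

\subsection{Bubbles}
Let us call a \emph{bubble} a $J$-holomorphic map $v$, defined on $\C$
or on a half-plane $\{\operatorname{Im}z\geq-d\}$ with $d\geq0$, that
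has the following properties:
\begin{itemize}
\item $v$ has finite area and relatively compact image;
\item $|dv|\leq2$ and $|dv(0)|=1$;
\item every boundary interval of length at most $\rho/2$ is mapped into
$D(\frac12D^n)$ for some $D\in\DD$.
\end{itemize}
We do not assume that a half-plane bubble extends to a disc. However,
finiteness of the area gives radii $r_i\to\infty$ such that
\begin{equation}
\label{eq:short}
\operatorname{length}\big(v|_{\{|z|=r_i\}}\big)\to0 .
\end{equation}

\begin{Lemma}
\label{lem:hbar}
There is $\hbar>0$, depending only on $W$, $J$ and $\DD$, such that
every bubble has area at least $\hbar$.
\end{Lemma}

\begin{proof}
A bubble defined on $\C$ extends to a sphere and has area at least
$a_0$. Suppose that $v_j$ are half-plane bubbles whose areas tend to
zero. Let $Z$ be the union of the discs of $\DD$, a compact set. By
\eqref{eq:short} and monotonicity, $v_j$ lies in the $1$-neighborhood of
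$Z$ once its area is less than $a_0$.

Restrict $v_j$ to the points of its domain with $|z|<\rho/4$. The
boundary part of this region, if non-empty, is mapped into a single disc
$D_j(\frac12D^n)$. Pass to a subsequence along which $d_j$ converges in
$[0,\infty]$. Translate the domains so that their boundaries coincide,
if the limit is finite. The proof of Lemma~\ref{lem:conv} then gives a
subsequence converging in $C^1$ near the point corresponding to $0$. The
limit has zero area and a derivative of norm one there, which is absurd.
\end{proof}

Now let $u_j$ be solutions with lifted boundary of Cauchy--Riemann
equations whose inhomogeneous terms are bounded in $C^\infty$. Assume
that their images lie in a compact set and that their gradients are
unbounded. Choose base points and scales by Hofer's lemma
\cite[Lemma~4.6.4]{MS}. The rescaled maps have gradient one at the
origin and at most two on discs of radius tending to infinity, and their
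inhomogeneous terms tend to zero. By Lemma~\ref{lem:conv}, a subsequence
converges in $C^\infty_{loc}$ on a plane or a half-plane. If the
energies of the $u_j$ are at most $A$, the limit has area at most $A$.
The boundary condition in the definition of a bubble follows from
\eqref{eq:rho} and the compactness of $\DD$. Thus:
\begin{equation}
\label{eq:bubble}
\begin{minipage}{0.85\textwidth}
if the gradients are unbounded, then rescalings of the $u_j$ converge to
a bubble of area at most $A$, and hence $A\geq\hbar$.
\end{minipage}
\end{equation}

\begin{Lemma}
\label{lem:small}
For every $\eta>0$ there is $\eps>0$ with the following property. Let
$u\colon[0,\infty)\times[0,1]\to W$ be a $J$-holomorphic map with lifted
boundary that converges to a point at infinity and has area less than
$\eps$. Then $|du|\leq\eta$ on $[1,\infty)\times[0,1]$.
\end{Lemma}

\begin{proof}
For small $\eps$, some segment $u(s,\cdot)$ with $0\leq s\leq1/2$ has
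length less than $1/2$. By monotonicity, $u$ maps
$[1/2,\infty)\times[0,1]$ into the $1$-neighborhood of $X$.

Suppose that there are maps $u_j$ with areas tending to zero and
$|du_j(s_j,t_j)|>\eta$, where $s_j\geq1$. Consider them on the
rectangles $|s-s_j|<1/2$. By \eqref{eq:bubble} their gradients are
bounded on the rectangles $|s-s_j|\leq1/4$. By Lemma~\ref{lem:conv} a
subsequence converges there in $C^1_{loc}$, after translation. The limit
has zero area and is therefore constant, a contradiction.
\end{proof}

\section{Persistence of intersections}
\label{sec:persist}

\subsection{The equation}
Let $\beta\colon\R\to[0,1]$ be a smooth non-decreasing function equal to
$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $R\geq0$ set
$\beta_R(s)=\beta(R^2-s^2)$. Define $X_H$ by $i_{X_H}\omega=-dH$, and
consider the equation
\begin{equation}
\label{eq:floer}
\p_su+J(u)\big(\p_tu-\beta_R(s)X_{H_t}(u)\big)=0
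\end{equation}
for maps $u\colon\R\times[0,1]\to W$. It is the Cauchy--Riemann equation
for $|s|\geq R$.

All our solutions will have their boundary in a fixed compact set and
satisfy $\int u^*\omega=0$. The function $\beta_R$ first increases and
then decreases, so
\begin{equation}
\label{eq:energy}
E(u):=\int\omega(\p_su,J\p_su)\,ds\,dt
=\int\beta_R'(s)H_t(u)\,ds\,dt\leq\|H\|.
\end{equation}
Outside the support of $H$ the curve $u$ is $J$-holomorphic. Hence
\eqref{eq:energy} and monotonicity confine all solutions to a compact
set independent of $R$.

For large $R$, \eqref{eq:energy} provides $s_R$ such that
$\beta_R(s_R)=1$ and
$$
\int_0^1|\p_tu(s_R,t)-X_{H_t}(u(s_R,t))|^2\,dt=O(1/R).
$$
By the Arzel\`a--Ascoli theorem, we obtain the following statement.
\begin{equation}
\label{eq:chord}
\begin{minipage}{0.85\textwidth}
Let $X_0$ and $X_1$ be compact. If for arbitrarily large $R$ there are
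solutions with $u(\cdot,0)\subset X_0$ and $u(\cdot,1)\subset X_1$, then
$\varphi_H(X_0)\cap X_1\neq\emptyset$.
\end{minipage}
\end{equation}

Maps of class $W^{1,p}$, $p>2$, with lifted boundary form a Banach
manifold. Indeed, near a given map the lift singles out one sheet of $L$
at each boundary point. The linear theory is thus the same as for an
embedded Lagrangian; cf.\ \cite{Ak}.

We use the usual continuation principle. Consider a Fredholm section of
index one over $\CB\times[0,R_0]$, where $\CB$ is such a Banach
manifold. Suppose that its zero set is compact, and that over $R=0$
there is exactly one zero, at which the restricted section is transverse.
Then there is a zero over $R=R_0$. Otherwise, a small finite-dimensional
perturbation near the zero set would produce a compact one-dimensional
manifold with a single boundary point.

\subsection{Proof of assertions (i) and (iii) of Theorem \ref{thm:lagr}}
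Identify the strip conformally with $D^2\smallsetminus\{\pm1\}$, so that
\eqref{eq:floer} becomes an equation on $D^2$. Fix $y_0\in L$. Let $\CB$
be the connected component of the constant map in the space of maps
$u\colon D^2\to W$ with lifted boundary and $\tu(1)=y_0$. Since
$\iota^*\omega=0$, we have $\int u^*\omega=0$ on $\CB$.

Equation \eqref{eq:floer} has index zero on $\CB$ for each $R$. For
$R=0$ its only solution is the constant map, and this solution is
regular.

Assume that $\varphi_H$ displaces $X$. By \eqref{eq:chord}, there is no
solution for some $R=R_0$. By the continuation principle, the space
$\CM$ of solutions with $R\in[0,R_0]$ is not compact.

Suppose that the gradients of the elements of $\CM$, taken with respect
to the Euclidean metric on $D^2$, were bounded. The loops $\tu$ would
then have bounded length and pass through $y_0$. They would therefore
stay in a compact subset of $L$, and $\CM$ would be compact by
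Lemma~\ref{lem:conv}. So the gradients are unbounded. By
\eqref{eq:energy} and \eqref{eq:bubble}, there is a bubble $v$ whose
area lies in $[\hbar,\|H\|]$. This proves (i).

If $\omega|_{\pi_2(W)}=0$, then $v$ is defined on a half-plane. Take
radii $r_i$ as in \eqref{eq:short}. The bubble is a $C^\infty_{loc}$
limit of rescaled solutions with lifted boundary. For each $i$, restrict
to $\{|z|\leq r_i\}$ a rescaled solution that is sufficiently
$C^1$-close to $v$ there. The resulting discs have the properties
required in (iii). \qed

\subsection{Proof of assertion (ii) of Theorem \ref{thm:lagr}}
Pick $y_0\in L$ with $x_0=\iota(y_0)\in B$. Let $T\subset B$ be a small
Lagrangian torus passing through $x_0$ and transverse there to
$d\iota(T_{y_0}L)$. The immersion $L\sqcup T\to W$ is uniform. We apply
the results of Section~\ref{sec:curves} to it, and $\hbar$ now denotes
its constant.

Choose a small Darboux ball $U$ about $x_0$ and a closed disc
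$\Delta\subset L$ about $y_0$ such that $\iota(\Delta)\subset U$ and
$\iota(\Delta)\cap T=\{x_0\}$. Choose $\eta>0$ smaller than the
distance from $\iota(\p\Delta)$ to $T$, and smaller than the distance
from $\iota(\Delta)$ to $W\smallsetminus U$. Let $\eps\leq\hbar$ be
given for this $\eta$ by Lemma~\ref{lem:small}. None of these choices
involves $H$. Assume that $\|H\|<\eps$.

Consider maps $u\colon\R\times[0,1]\to W$, together with lifts
$\tu\colon\R\to L$, such that
$$
u(s,0)=\iota(\tu(s)),\qquad u(s,1)\in T,
$$
and such that $u\to x_0$ and $\tu\to y_0$ as $s\to\pm\infty$. Let $\CB$
be the component of the constant map in the $W^{1,p}$-space of such
maps. Again $\int u^*\omega=0$ on $\CB$, and \eqref{eq:floer} has index
zero for each $R$. For $R=0$ the constant map is the only solution. It
is regular because the intersection at $x_0$ is transverse.

We claim that the space $\CM$ of solutions with $R\in[0,R_0]$ is compact
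for every $R_0$. The gradients are bounded by \eqref{eq:bubble}, since
$E(u)<\hbar$. By Lemma~\ref{lem:small}, $|du|\leq\eta$ for
$|s|\geq R_0+1$. For such $s$ the point $\iota(\tu(s))$ is within $\eta$
of $T$, and so $\tu(s)\notin\p\Delta$. Since $\tu(s)\to y_0$, it follows
that
$$
\tu(s)\in\Delta\quad\text{and}\quad u(s,\cdot)\subset U
\qquad\text{for } |s|\geq R_0+1 .
$$

Thus the two ends of $u$ are holomorphic half-strips in $U$ with
boundary on two fixed transverse Lagrangian discs. By transversality,
the area of the part of an end beyond $s$ is at most a constant times
the squared length of $u(s,\cdot)$. Hence this area, and with it $du$,
decays exponentially at a rate uniform over $\CM$; cf.\ \cite{RS}.

On $[-R_0-1,R_0+1]$ the path $\tu$ has bounded length and its
end-points lie in $\Delta$, so it stays in a compact subset of $L$.
Together with Lemma~\ref{lem:conv}, this proves the claim.

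By the continuation principle, solutions exist for every $R$. Then
$\varphi_H(X)\cap T\neq\emptyset$ by \eqref{eq:chord}, and $T\subset B$.
\qed

\section{From coisotropic submanifolds to Lagrangian immersions}
\label{sec:cois}

Write $\bar W$ for $W$ with the form $-\omega$. The manifold
$W\times\bar W$ is again closed or geometrically bounded.

\subsection{Spaces of germs}

\begin{Lemma}
\label{lem:germs}
Let $\CS$ be a set of germs of Lagrangian submanifolds in a symplectic
manifold. Assume the following.
\begin{enumerate}
\item[(G1)] Two germs in $\CS$ with the same base point and the same
tangent space coincide.
\item[(G2)] There is a $C^\infty$-compact set $\DD$ of Lagrangian
embeddings of the closed unit ball such that each germ in $\CS$ is the
germ at the center of some $D\in\DD$. Moreover, this $D$ extends to a
larger open ball all of whose germs belong to $\CS$.
\end{enumerate}
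Then each connected component of $\CS$, in the germ topology, is a
manifold, and the base point map is a uniform Lagrangian immersion of it.
\end{Lemma}

\begin{proof}
By (G2), the space $\CS$ is locally Euclidean, with charts as in
Definition~\ref{def:unif}. By (G1), it maps continuously and injectively
to the Grassmann bundle, so it is Hausdorff. Its components carry the
induced Riemannian metric and are therefore second countable.
\end{proof}

\begin{Lemma}
\label{lem:exist}
Let $M$ be as in Theorem~\ref{thm:main} and let $x\in M$. In cases
\emph{(a)} and \emph{(b)} there is a uniform Lagrangian immersion into
$W\times\bar W$ whose image lies in $M\times M$ and contains $(x,x)$. In
case \emph{(c)} there is a uniform Lagrangian immersion into $W$ whose
image lies in $M$ and contains $x$.
\end{Lemma}

\begin{proof}
In each case we use finitely many charts $U_i$, together with compact
subsets $U'_i\subset U_i$ whose interiors still cover $M$.

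\emph{Case (a).} Choose the charts with coordinates $(a,b,c)$ in a
product of balls, so that the plaques of $\EE$ are $\{c=\mathit{const}\}$
and those of $\KK$ are $\{b,c=\mathit{const}\}$. For each $c$, the ball
of $b$-coordinates is a local leaf space of $\KK$ within a leaf of
$\EE$. It carries a symplectic form and a Riemannian metric, both
depending smoothly on $c$, and the transition maps preserve them.

By compactness there is $r>0$ with two properties. First, for
$z\in U'_i$ the exponential map embeds the ball of radius $r$ about
$b(z)$ into the local leaf space. Second, for $z\in U_i'\cap U_j'$ the
transition map at $z$ is defined on this ball. Being an isometry, it maps
the ball onto the corresponding ball of radius $r$ in the $j$-th chart.

Let $h$ be the holonomy along a path in a leaf of $\KK$ from
$z\in U'_i$ to $z'\in U'_j$. It is a composition of transition maps of
the above kind. Hence, however long the path is, $h$ is defined on the
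entire ball of radius $r$ and equals
$\exp_{b(z')}\circ A\circ\exp_{b(z)}^{-1}$ there, for a linear isometry
$A$. Its germ at any point of this ball is again a holonomy germ.

Let $\CS$ consist of the germs at $(z,z')$ of the submanifolds
$$
\big\{(w,w')\in U_i\times U_j\ \big|\ c(w)=c(z),\ c(w')=c(z'),\
b(w')=h(b(w))\big\}
$$
for all such holonomies $h$. They have dimension
$\dim\EE+\dim\KK=2n$, and they are Lagrangian in $W\times\bar W$ because
$h$ is symplectic. The tangent space determines $A$, and hence $h$; this
is (G1).

These submanifolds are parametrized by $a(w)$, $a(w')$ and the normal
coordinates of $b(w)$, on a ball of a fixed radius. The parametrizations
belong to a family of embeddings indexed continuously by $z\in U_i'$,
$z'\in U'_j$ and a pair of orthonormal frames. This index set is
compact, and we take for $\DD$ the Lagrangian members of the family.
This gives (G2). The constant path at $x$ gives a germ based at $(x,x)$.

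\emph{Case (b).} Let $\CS$ consist of the germs of
$(\pi_i\times\pi_j)^{-1}(S)$, where $S$ is a germ of a totally geodesic
Lagrangian submanifold of $N_i\times\bar N_j$ with the product
connection. This condition does not depend on the charts. The germ $S$
is the image of its tangent space $\Pi$ under the exponential map, which
gives (G1).

There is $r>0$ such that, at all points of
$\pi_i(U_i')\times\pi_j(U'_j)$, the exponential map embeds the ball of
radius $r$ for an auxiliary metric. The image of the part of $\Pi$ in
this ball is a connected analytic submanifold. Its second fundamental
form vanishes near the center, and hence everywhere. Its tangent spaces
are therefore parallel along it, and so they are all Lagrangian.

Thus every germ in $\CS$ extends to a disc of a fixed size whose germs
all lie in $\CS$. These discs belong to a family of embeddings indexed
by a compact set of points and frames, and (G2) follows as before. The
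diagonal in $N_i\times\bar N_i$ gives a germ based at $(x,x)$.

\emph{Case (c).} Here the $N_i$ are surfaces. Let $\CS$ consist of the
germs of $\pi_i^{-1}(\gamma)$, where $\gamma$ is a germ of a geodesic in
$N_i$. These are Lagrangian in $W$. A geodesic is determined by its
tangent line and extends to a segment of a fixed length, so (G1) and
(G2) hold. Every point of $M$ is the base point of such a germ.

In each case, Lemma~\ref{lem:germs} applies to the component of $\CS$
containing the germ indicated.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $B$ be an open set meeting $M$, and let $x\in M\cap B$. Let $X$ be
the closure of the image of the immersion given by
Lemma~\ref{lem:exist}. In case (c) we have $x\in X\subset M$, and
Theorem~\ref{thm:lagr} gives (i) and the first statement of (ii).

In cases (a) and (b) we have $(x,x)\in X\subset M\times M$. Set
$$
\hat H_t(w,w')=H_t(w)\,g(w'),
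$$
where $g\colon W\to[0,1]$ is compactly supported and equal to one near
$M$; when $W$ is closed, take $g\equiv1$. Then $\|\hat H\|=\|H\|$, and
$\varphi_{\hat H}=\varphi_H\times\mathit{id}$ on $W\times M$.

If $\varphi_H$ displaces $M$, then $\varphi_{\hat H}$ displaces $X$, so
$\|H\|\geq\hbar$. If $\varphi_H(M)$ misses $B$, then
$\varphi_{\hat H}(X)$ misses $B\times W$, so $\|H\|\geq\eps$. This proves
(i) and the first statement of (ii).

To prove rigidity, let $M'\neq M$ be a Hamiltonian image of $M$. Both
sets satisfy the hypotheses of the theorem, and the Hofer norm is
invariant under inversion. We may therefore assume that there is a point
$x\in M\smallsetminus M'$. Apply the first statement of (ii) to a
neighborhood $B$ of $x$ disjoint from $M'$. It follows that
$\|H\|\geq\eps$ whenever $\varphi_H(M)=M'$.

It remains to prove (iii). Assume that $\lambda|_\FF=df|_\FF$, and
extend $f$ to a compactly supported function on $W$. The Liouville
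vector field $Z$ of $\lambda-df$ agrees with that of $\lambda$ outside a
compact set, so it is complete. Along $M$ it is $\omega$-orthogonal to
$T\FF$, hence tangent to $M$. Its flow $\psi_t$ therefore preserves $M$
and satisfies $\psi_t^*\omega=e^t\omega$.

If $\varphi_H$ displaces $M$, then so does
$\psi_t^{-1}\varphi_H\psi_t$. This map is generated by
$e^{-t}H\circ\psi_t$, which has norm $e^{-t}\|H\|$. Letting
$t\to\infty$ gives $e(M)=0$, contradicting (i). \qed

\begin{Remark}
Hypotheses (a)--(c) enter only through Lemma~\ref{lem:exist}. The proof
shows that assertions (i) and (iii) hold for every closed coisotropic
submanifold $M$ such that $M$ or $M\times M$ contains the image of a
uniform Lagrangian immersion. For a general $M$, the graph of $\FF$ may
be incomplete and may have unbounded curvature, and the method of this
paper does not apply to it.
\end{Remark}

\end{document}
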